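# On the Limit Law of the Weight and Stopping Set Distribution of Regular LDPC Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the weight distribution of a random regular LDPC code up to a factor $1+o(1)$. It equals the ensemble average times an explicit product over the short cycles of the graph. This holds for all degrees, needs no numerical hypothesis, and is valid simultaneously over the weights whose average count tends to infinity. For stopping sets we show that the corresponding statement is false in every regular ensemble of left degree at least three. We then give a density evolution criterion for its validity, which is sharp apart from one critical left degree for each right degree and set size.

## 1 Introduction

Let $G$ be drawn from the $(l,r)$-regular LDPC ensemble of length $n$. Let $N(G,w)$ count its codewords of weight $w$, and $S(G,w)$ its stopping sets of size $w$. The averages of both are classical, and we write $W(w/n)$ for the growth rate of the one under discussion. It is harder to decide whether the averages describe an individual code. For $W(\omega)>0$, Rathi [1] proved

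$$\liminf_{n\to\infty}\mathbb P\left(\left|\frac{N(G,n\omega)}{\mathbb EN(G,n\omega)}-1\right|\le\epsilon\right)\ge1-\frac{\delta(\omega,l,r)}{\epsilon^2},\tag{1}$$

and a similar bound for stopping sets. Both rest on two hypotheses that have to be checked for each $(l,r,\omega)$. A related second moment calculation is due to Barak and Burshtein [2]. We remove the hypotheses for codewords, find the exact limit in (1), and treat all weights at once.

Let $C_j(G)$ be the number of cycles of length $2j$, and let $\lambda_j=((l-1)(r-1))^j/(2j)$. Let $K_n\to\infty$ so slowly that $(C_j(G))_{j\le K_n}$ is within $o(1)$, in total variation, of independent Poisson$(\lambda_j)$ variables $C_j$. Put

$$\Lambda_G(\theta)=\prod_{j\le K_n}(1+\theta^j)^{C_j(G)}e^{-\lambda_j\theta^j},\qquad \Lambda(\theta)=\prod_{j\ge1}(1+\theta^j)^{C_j}e^{-\lambda_j\theta^j}.$$

We use $\theta=\theta(\omega)$, the correlation of two bits at a check node (Section 2.1), and write $\kappa=(l-1)(r-1)\theta^2$. For codewords the largest possible relative weight is $\bar\omega=1$ if $r$ is even and $\bar\omega=1-1/r$ if $r$ is odd.

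**Theorem 1** [Weight Distribution] Let $2\le l<r$, let $\mathcal I\subset(0,\bar\omega)$ be a compact interval, and let $M_n\to\infty$ arbitrarily slowly. Then, in probability,

$$\max\left\{\left|\frac{N(G,w)}{\mathbb EN(G,w)}-\Lambda_G(\theta(w/n))\right|:\ \frac wn\in\mathcal I,\ \mathbb EN(G,w)\ge M_n\right\}\to0 .$$

In particular, for every $\omega\in(0,\bar\omega)$ with $W(\omega)>0$, the probability in (1) converges to $\mathbb P(|\Lambda(\theta(\omega))-1|\le\epsilon)$.

For $l\ge r$ the growth rate is nowhere positive. For $l\ge3$ and even $r$, a suitable $\mathcal I$ contains every weight with $\mathbb EN\ge M_n$. The condition $M_n\to\infty$ is necessary (Section 5).

Stopping sets behave differently. Let $s_0=\inf\{s:W(s)>0\}$ be the first moment bound on the relative stopping distance [3].

**Theorem 2** [Failure for Stopping Sets] For all $l,r\ge3$ there is $\eta>0$ such that, with high probability, $G$ has no nonempty stopping set of size at most $(s_0+\eta)n$.

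Thus just above $s_0$ the average is exponentially large while the actual count is zero. In Section 4 we define a density evolution map and the Bethe entropy $B(\mu)$ of its fixed points. The trivial fixed point has $B=W(s)$.

**Theorem 3** [Stopping Set Distribution] Let $l\ge2$, $r\ge3$ and $w/n\to s\in(0,1)$, and write $S=S(G,w)$.

(a) If $\kappa<1$ and $B(\mu)<W(s)$ at every nontrivial fixed point, then $S/\mathbb ES-\Lambda_G(\theta(s))\to0$ in probability.

(b) If $B(\mu)>W(s)$ at some fixed point, then $\mathbb P(S>e^{-cn}\,\mathbb ES)\le e^{-cn}$ for some $c>0$ and all large $n$.

(c) Let $l^*(r,s)$ be the least left degree at which the hypothesis of (a) fails. Then $S/\mathbb ES\to0$ in probability for every $l>l^*$.

Conditioning on short cycles is due to Robinson and Wormald [4] and Janson [5], and conditioning is suggested in [1] as a way to improve (1). It was applied to regular exact cover in [6] and to 2-in-$k$ constraints in [7]. A recent second moment argument for LDPC codes, aimed at list decoding, is [8].

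The criterion in Theorem 3 is the condensation criterion predicted in [9]. The proofs of such criteria in [10, 11] assume positive weight functions and a convexity condition, and [12] gives a fixed point representation without convexity for the block model. These results do not cover stopping sets, so we argue directly. We borrow the truncated second moment from [10], the entropy functional from [13, 14], the notion of endogeny from [15], the potential function from [16] and pinning from [17].

Section 2 collects the tools. Section 3 proves Theorem 1, and Section 4 treats stopping sets. Section 5 discusses the results, and two longer proofs are in the appendix.

## 2 Preliminaries

### 2.1 LDPC Ensembles

As in [1], $G$ is a uniform matching of $nl$ variable sockets to $nl$ check sockets, and edges count with multiplicity. Put $k=r-1$. Logarithms are natural and $h$ is the binary entropy.

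A word in $\{0,1\}^r$ is *allowed* if its weight is even (for codewords) or different from one (for stopping sets). The enumerator of allowed words is, respectively,

$$p(x)=\tfrac12\big((1+x)^r+(1-x)^r\big)\qquad\text{or}\qquad p(x)=(1+x)^r-rx .$$

A *solution* is an assignment of weight $w$ under which every check sees an allowed word, and $Z$ is the number of solutions. We let $w/n\to\omega$, with $lw$ even in the case of codewords.

Let $\pi$ be the Bernoulli$(\omega)$ law. Let $Q=Q_\omega$ be the law on allowed words proportional to $x_\omega^{\text{weight}}$, where $x_\omega$ is chosen so that the marginals are $\pi$. Then $\theta(\omega)$ is the correlation coefficient of two coordinates under $Q$.

We use the standard saddle point expansion, which is the lattice Edgeworth expansion [18] at the mean of a tilted law. Let $f$ be a polynomial in $d$ variables with nonnegative coefficients. Let $\xi$ range over a compact subset of the interior of its Newton polytope, with $m\xi$ in the lattice coset generated by the support of $f^m$. The coefficient of $f^m$ at $m\xi$ is then

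$$m^{-d/2}\Big(\min_{x>0}f(x)x^{-\xi}\Big)^m\big(a_0(\xi)+a_1(\xi)/m+O(m^{-2})\big),\tag{2}$$

with $a_0>0$ and $a_1$ smooth. In particular

$$\mathbb EZ=\Theta\big(n^{-1/2}e^{nW(w/n)}\big),\qquad W(\omega)=\frac lrH(Q)-(l-1)h(\omega).$$

### 2.2 The Planted Ensemble

Let $\mathbb P^*$ be the uniform law on pairs $(G,\sigma)$ with $\sigma$ a solution of $G$. Its graph marginal has density $Z/\mathbb EZ$ with respect to $\mathbb P$. The *tree process* is the Markov chain on the $(l,r)$-regular tree whose check words have law $Q$.

**Lemma 2.1** [Local Structure] The following hold, locally uniformly in $\omega$.

(a) Under $\mathbb P^*$, the frequency of any fixed local pattern is within any fixed distance of its probability in the tree process, except with probability $e^{-\Omega(n)}$. The variables may also carry i.i.d. marks.

(b) The $C_j(G)$ converge to independent Poisson variables, with means $\lambda_j$ under $\mathbb P$ and $\lambda_j(1+\theta^j)$ under $\mathbb P^*$.

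(c) If $l\ge3$, there is $\eta_0>0$ such that the expected number of nonempty stopping sets of size at most $\eta_0n$ is $o(1)$ under both laws. This includes the supports of codewords.

*Proof.* Under $\mathbb P^*$ the check words are i.i.d. with law $Q_{w/n}$, conditioned on their total weight, an event of probability $\Theta(n^{-1/2})$. So their empirical law is exponentially concentrated. Given all bits, the matching is uniform among those that preserve bits.

Exposing edges one at a time gives the tree process as the local limit. A switching changes a pattern count by $O(1)$, so Azuma's inequality gives (a).

The same exposure shows that the joint factorial moments of the cycle counts converge to those of independent Poisson variables. Summing over the bits on a cycle multiplies $\lambda_j$ by $\operatorname{tr}M^j$, where $M(x,y)=Q(X_2=y\mid X_1=x)$ has eigenvalues $1$ and $\theta$. This gives (b).

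A stopping set of size $j$ meets at most $lj/2$ checks. Under either law their expected number is at most

$$\binom nj\binom{nl/r}{\lfloor lj/2\rfloor}(Cj/n)^{lj}\le\big(C'(j/n)^{l/2-1}\big)^j .$$

Summing over $j$ gives (c). □

### 2.3 Second Moment Method with Conditioning

Let $E_i$ be the expected number of ordered pairs of solutions with $i$ common ones. Put $\pi_\alpha=(1-2\omega+\alpha,\ \omega-\alpha,\ \omega-\alpha,\ \alpha)$, a law on $\{00,01,10,11\}$. Counting types gives $E_i\le n^{O(1)}e^{n\Phi(i/n)}$ at $\omega=w/n$, where

$$\Phi(\alpha)=\frac lr\max H(Q')-(l-1)H(\pi_\alpha).$$

The maximum is over laws $Q'$ on pairs of allowed words with average coordinate marginal $\pi_\alpha$. Note that $\Phi(\omega^2)=2W$ and $\Phi(\omega)=W$.

We have the exact identity $E_i/(\mathbb EZ)^2=P_1(i)P_3(li)/P_2(li)$. Here $P_1,P_2,P_3$ are the laws of the overlap of two independent uniform words, taken respectively from:

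1. the words of length $n$ and weight $w$;
2. the words of length $nl$ and weight $lw$;
3. those of the latter words that are allowed at every check.

With $V=\omega^2(1-\omega)^2$, these laws obey local limit theorems of span one, with variances $nV$, $nlV$ and $nlV(1+k\theta^2)$. The last value comes from the variance of $\sum_j(X_j-\omega)(X'_j-\omega)$ under $Q\otimes Q$. Hence

$$\Phi''(\omega^2)=-\frac1V\Big(1-l+\frac l{1+k\theta^2}\Big)=-\frac{1-\kappa}{V(1+k\theta^2)}.\tag{3}$$

If $\kappa<1$ and $\eta$ is small, (2) and Gaussian summation give

$$\sum_{|i-n\omega^2|\le\eta n}E_i\sim(1-\kappa)^{-1/2}(\mathbb EZ)^2 .\tag{4}$$

The series

$$\ln\Lambda=\sum_j(C_j-\lambda_j)\ln(1+\theta^j)+\sum_j\lambda_j\big(\ln(1+\theta^j)-\theta^j\big)$$

converges almost surely, locally uniformly on $\{\kappa<1\}$, because $\mathbb E|C_j-\lambda_j|\le\sqrt{\lambda_j}$. So $\Lambda$ is positive and continuous there. Also $\mathbb E\Lambda^2=\exp\sum_j\lambda_j\theta^{2j}=(1-\kappa)^{-1/2}$.

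**Lemma 2.2** [Conditioning on Cycles] If $\kappa\ge1$, then $Z/\mathbb EZ\to0$ in probability. If $\kappa<1$, then $Z/\mathbb EZ-\Lambda_G(\theta)\to0$ in probability under either of the following conditions.

(i) $\Phi(\alpha)<2W$ for all $\alpha\ne\omega^2$.

(ii) Under $\mathbb P^*$, two independent uniform solutions of $G$ have overlap $n\omega^2+o(n)$ with high probability.

*Proof.* If $\kappa\ge1$, then $\sum\lambda_j\theta^{2j}=\infty$, so the two Poisson laws in Lemma 2.1(b) are singular by Kakutani's theorem. Hence there are events $A_n$ with $\mathbb P(A_n)\to1$ and $\mathbb E[Z1_{A_n}]/\mathbb EZ=\mathbb P^*(A_n)\to0$. This proves the first claim.

Let $\kappa<1$. Under (i), let $\mathcal E$ be the set of all graphs. Under (ii), let $\mathcal E$ consist of the graphs in which a fraction at least $1-\eta_n$ of the pairs of solutions have overlap within $\eta_nn$ of $n\omega^2$, where $\eta_n\to0$ slowly. Put $\bar Z=Z1_{\mathcal E}/\mathbb EZ$. Then $\mathbb E|\bar Z-Z/\mathbb EZ|=\mathbb P^*(\mathcal E^c)\to0$, and (4) gives $\limsup\mathbb E\bar Z^2\le(1-\kappa)^{-1/2}$.

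By Lemma 2.1(b), $\mathbb E[\bar Z\mid C_j(G)=c_j,\ j\le K]$ tends to $\prod_{j\le K}(1+\theta^j)^{c_j}e^{-\lambda_j\theta^j}$. Fatou's lemma therefore gives

$$\limsup_n\mathbb E\operatorname{Var}\big(\bar Z\mid C_1(G),\dots,C_K(G)\big)\le(1-\kappa)^{-1/2}-\exp\sum_{j\le K}\lambda_j\theta^{2j}.$$

The right side tends to zero as $K\to\infty$. □

## 3 Moment Calculations for Weight Distribution

In this section $2\le l<r$ and $L=l-1<k$. With $a_0=(1-x_\omega)/(1+x_\omega)$, direct calculation gives

$$\theta=\frac{a_0^{k-1}(1-a_0^2)}{1-a_0^{2k}},\qquad W'(\omega)=2\big(\operatorname{artanh}a_0-L\operatorname{artanh}a_0^k\big).\tag{5}$$

By the AM–GM inequality $|\theta|\le1/k$, so $\kappa<1$ at every weight. The next lemma replaces the hypotheses of [1].

**Lemma 3.1** [Dominant Overlap] If $W(\omega)\ge0$, then $\Phi(\alpha)<2W(\omega)$ for all $\alpha\notin\{\omega^2,\omega\}$.

*Proof.* The function $\Phi$ is continuous on the interval of feasible $\alpha$. In its interior, the maximizer $Q'$ is a product law $\nu^{\otimes r}$ conditioned on both parities, where

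$$\nu=\tfrac14(1+2a+b,\ 1-b,\ 1-b,\ 1-2a+b),\qquad |b|<1,\quad |a|<\tfrac{1+b}2 .$$

We have $\pi_\alpha\propto\nu\hat\nu$, where $\hat\nu$ is the $k$-fold convolution of $\nu$ on $\mathbb F_2^2$. It is obtained by replacing $(a,b)$ with $(a^k,b^k)$. The cross ratios $\nu_{00}\nu_{11}/\nu_{01}^2$ of $\nu$ and $\hat\nu$ are

$$R=1+\frac{4(b-a^2)}{(1-b)^2},\qquad \hat R=1+\tau(R-1),\qquad \tau=\frac{b^k-a^{2k}}{b-a^2}\Big(\frac{1-b}{1-b^k}\Big)^2 .$$

The derivative of $\max H(Q')$ in $\alpha$ is $-r\ln R$. Thus $dR/d\alpha>0$, $R=1$ at $\alpha=\omega^2$, and

$$\Phi'(\alpha)=L\ln\hat R-\ln R .$$

*Step 1: $\tau\le1/k$, unless $r$ is even and $b<-1/3$.*

Put $\bar b=(1+b)/2$. For $b\ge0$ we have $b,a^2\le\bar b^2$, so the first factor of $\tau$ is at most $k\bar b^{2k-2}$. Jensen's inequality gives $(1-b^k)/(1-b)\ge k\bar b^{k-1}$. Hence $\tau\le1/k$.

Now let $b<0$, so that $a^2<1/4$. If $k=2$, then $\tau=(b+a^2)/(1+b)^2\le1/4$. If $k\ge3$ and $b\ge-1/3$, then $\tau\le3^{1-k}(3/2)^2<1/k$. If $k$ is even and $b<-1/3$, then $\tau<0$.

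*Step 2: $\alpha<\omega^2$.*

Here $R<1$. Whenever $\tau\le1/k$, we have $\hat R\ge1-(1-R)/k\ge R^{1/k}$, and so $\Phi'>0$. This settles odd $r$.

Let $r$ be even and put $d=2(\omega-\alpha)$. If $b<-1/3$, then $4a^r\le2(1+b)|b|^k$, so

$$\frac d{1-d}=\frac{(1-b)(1-b^k)}{(1+b)(1+b^k)+4a^r}\ge\frac{1-b}{1+b}>2 .$$

The preceding argument therefore covers $d\le2/3$. If $d=1$, then $\omega=1/2$ and $\Phi=W<2W$.

For $2/3<d<1$ we bound $\Phi$ directly. Put $y=x_d>1$ and $u=(1-2\omega)/(1-d)$. Gibbs' inequality with the weights $\frac12(1+u,y,y,1-u)$ gives

$$H(Q')\le\ln\frac{p(y)+u^r}2-rd\ln y+r\big(H(\pi_\alpha)-h(d)\big).$$

We have $\ln p(y)-rd\ln y=H(Q_d)\le kh(d)$. Also $p(x)\ge(1+x)^r/2$ implies $W\ge h(\omega)-\frac lr\ln2$. Together with $l<r$, these give

$$\Phi-2W<H(\pi_\alpha)-2h(\omega)+\ln2-h(d)+\frac{u^r}{p(y)}=2\varphi((1-d)u)-(1-d)\varphi(u)+\frac{u^r}{p(y)},$$

where $\varphi(x)=\ln2-h(\frac{1-x}2)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}$.

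The two $\varphi$ terms sum to at most $-(1-d)(2d-1)\varphi(u)\le-(1-d)u^2/6$. With $\beta=(y-1)/(y+1)$ we have

$$2<\frac d{1-d}=y\,\frac{1+\beta^k}{1-\beta^k}\le y^2 .$$

Finally, $(1-d)p(y)$ is the even part of $(1+y)^k$, which is at least $1+3y^2>7$. So $u^r/p(y)\le(1-d)u^2/7$, and $\Phi<2W$.

*Step 3: $\omega^2<\alpha<\omega$.*

We show that $\Phi''>0$ at every critical point. Then $\Phi$ has no interior local maximum, so $\Phi<\max(2W,W)=2W$.

At a critical point $R=\hat R^L$ with $1<\hat R<R$. Since $b>a^2$, we may write $b=e^{-2t}$ and $a=\zeta e^{-t}$, with $t>0$ and $|\zeta|<1$. Put

$$z=\zeta^2,\quad v=\zeta^{k-1},\quad \mathrm s_j=\sinh jt,\quad \mathrm c_j=\cosh jt,\quad \rho=r/2,\quad g=\coth\rho t .$$

Then

$$R-1=\frac{1-z}{\mathrm s_1^2},\qquad \hat R-1=\frac{1-z^k}{\mathrm s_k^2},\qquad 1-2\omega=\frac{\zeta\mathrm c_k+\zeta^k\mathrm c_1}{\mathrm c_r+\zeta^r}.$$

Differentiating the last expression shows that $(\dot t,\dot\zeta)=(D,\zeta U)$ is tangent to the curve of constant $\omega$, where

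$$\begin{aligned}
D&=\mathrm s_r(\mathrm s_k+kv\mathrm s_1)+\mathrm c_1(1-z^k)+kv\mathrm c_k(1-z),\\
U&=\mathrm c_r(\mathrm s_k+kv\mathrm s_1)+k\mathrm s_1+v\mathrm s_k+\mathrm s_1(1-z^k)+kv\mathrm s_k(1-z).
\end{aligned}$$

Using $g=(\mathrm c_r+1)/\mathrm s_r$, we obtain

$$gD-U=(1-v)(\mathrm s_k-k\mathrm s_1)+\frac{\mathrm c_1+\mathrm c_k}{\mathrm s_r}\big(1-z^k+kv(1-z)\big)>0,\tag{6}$$

because $1-z^k\ge k|v|(1-z)$ by AM–GM.

Put $\xi=1/(1-z)$ and $\hat\xi=kz^k/(1-z^k)$. Along the tangent, $\ln(R-1)$ and $\ln(\hat R-1)$ have derivatives $-2A$ and $-2\hat A$, where

$$A=D\coth t+U(\xi-1),\qquad \hat A=Dk\coth kt+U\hat\xi .$$

Up to a nonzero factor, $A$ is the Jacobian of $(\omega,R)$ with respect to $(t,\zeta)$. It never vanishes: if we write $\nu(x,x')\propto e^{f(x+x')}R^{xx'}$, then $\partial\omega/\partial f$ is a positive multiple of a variance. As $A>0$ at $\zeta=0$, we have $A>0$ throughout. So $\alpha$ decreases along the tangent, and $\Phi''>0$ is equivalent to $\hat A>\gamma A$, where

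$$\gamma=\frac{(R-1)\hat R}{LR(\hat R-1)}=\frac1L\sum_{j=0}^{L-1}\hat R^{-j}\le\frac12\Big(1+\frac{\hat R}R\Big)\le1-\frac{\rho-1}{k(1+\xi\mathrm s_1^2)}=:\bar\gamma .$$

The first inequality is convexity in $j$, and the second is $\tau\le1/k$.

We also have $(\xi-\rho)^+\le\hat\xi\le\xi-1$. Here $\hat\xi\ge\xi-\rho$ is the inequality $k\coth kx\ge\coth x$ at $z=e^{-2x}$.

If $U\le0$, then $D>0$ and $\hat A\ge A>\gamma A$. If $U>0$, then $0<U/D<g$ by (6). The required inequality is affine in $U/D$ and holds at $0$, so it is enough to check it at $g$. It thus remains to prove

$$k\coth kt>\bar\gamma\,\big(\coth t+g(\xi-1)\big)-g(\xi-\rho)^+\qquad(t>0,\ \xi\ge1).\tag{7}$$

The right side increases on $1\le\xi\le\rho$, so assume $\xi\ge\rho$. With $q=\coth t+(\rho-1)g$, it then equals

$$q-\frac{\rho-1}k\cdot\frac{q+g(\xi-\rho)}{1+\xi\mathrm s_1^2}.\tag{8}$$

Suppose $(\rho-1)\mathrm s_1^2\ge1$. Then $\coth t\le\sqrt\rho\le(\rho+1)/2$. Also $\sinh^2\rho t\ge\rho^2/(\rho-1)\ge4$, so $g<3/2$. Hence $q<2\rho-1=k$, which gives (7).

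Suppose instead $(\rho-1)\mathrm s_1^2<1$. Expression (8) increases with $q$, and $q<kg$ because $\coth t<\rho g$. After replacing $q$ with $kg$, the expression decreases in $\xi$. Evaluating at $\xi=\rho$, we find that (8) is less than

$$\rho\coth(\rho t)\,\frac{1+k\mathrm s_1^2}{1+\rho\mathrm s_1^2}.$$

This is at most $k\coth kt$, because $x\coth(xt)/(1+x\mathrm s_1^2)$ increases for $x\ge3/2$. Indeed, its derivative has the sign of

$$\frac{\sinh2xt}{2xt}-1-x\mathrm s_1^2=\sum_{j\ge1}\frac{x(2t)^{2j}}{(2j+1)!}\Big(x^{2j-1}-j-\frac12\Big),$$

and every term is nonnegative by Bernoulli's inequality. □

**Proof of Theorem 1.** Lemmas 3.1 and 2.2 give convergence at each fixed $\omega$ with $W(\omega)>0$. We must make it uniform. Write $\bar N_w=N(G,w)/\mathbb EN(G,w)$.

*The zeros of $W$ in $(0,\bar\omega)$ are simple.* The ratio $\operatorname{artanh}(a_0^k)/\operatorname{artanh}a_0$ increases strictly on $(0,1)$, because the ratio $k\theta$ of the derivatives does. By (5), for $l\ge3$ the derivative $W'$ is first negative and then positive on $(0,1/2)$. Moreover $W(0+)=0<W(1/2)$. On $(1/2,\bar\omega)$ we use symmetry if $r$ is even, and $W'<0$ if $r$ is odd. For $l=2$ there are no zeros, since $W'$ has the sign of $a_0$ and, for odd $r$, $W(\bar\omega-)=\frac2r\ln r-h(1/r)>0$.

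*An increment bound.* Fix $\omega_0$ with $W(\omega_0)\ge0$. Let $\omega=w/n$ and $\omega'=w'/n$ lie in a small neighborhood of $\omega_0$. Split $\mathbb E[\bar N_w\bar N_{w'}]$ according to the relative overlap.

- Near $\omega_0^2$, the normalized exponent has a nondegenerate maximum, equal to zero, at $\omega\omega'$. By (2) and Laplace's method these terms sum to $K_0(\omega,\omega')+K_1(\omega,\omega')/n+O(n^{-2})$, with $K_0,K_1$ smooth and symmetric. Replacing the sum by an integral costs less than any power of $n$, by Poisson summation.
- If $W(\omega_0)=0$, we treat overlaps near $\omega_0$ separately. Such a pair differs by a codeword of weight at most $\eta_0n$. By Lemma 2.1(c) under $\mathbb P^*$, the expected number of these pairs is $O(\mathbb EN(G,w))$.
- All other terms are exponentially small, by Lemma 3.1 and upper semicontinuity of the pair exponent.

The second differences of $K_0$ and $K_1$ are $O(|\omega-\omega'|^2)$. Therefore

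$$\mathbb E(\bar N_w-\bar N_{w'})^2\le C\left(\frac{(w-w')^2}{n^2}+\frac1{\mathbb EN(G,w)}+\frac1{\mathbb EN(G,w')}\right).\tag{9}$$

Finitely many such neighborhoods cover $\mathcal I\cap\{W\ge0\}$.

*Conclusion.* Where $nW(w/n)\ge3\ln n$, the first term in (9) dominates. Kolmogorov's criterion then shows that $w/n\mapsto\bar N_w$ is asymptotically equicontinuous in probability. So is $\Lambda_G\circ\theta$, by Section 2.3. Convergence on finite grids now gives uniform convergence over these weights.

The remaining weights with $\mathbb EN\ge M_n$ lie within $O(\ln n)$ of an endpoint $w_0$ of that range. Along them $\mathbb EN$ varies geometrically, since the zeros of $W$ are simple. Summing (9) over these weights gives

$$\mathbb E\max_w(\bar N_w-\bar N_{w_0})^2=O\big(n^{-2}\ln^3n+1/M_n\big)\to0 .$$

For the last assertion of the theorem, note that $\Lambda=1$ if $\theta=0$. Otherwise $\ln\Lambda$ is infinitely divisible with infinite Lévy measure, and so has no atoms. □

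## 4 Moment Calculations for Stopping Set Distribution

Here $W$, $Q$ and $\theta$ refer to stopping sets, and we write $s$ for $\omega$. For $l\ge3$ we have $0<s_0<1$. Indeed $W<0$ near $0$ by the bound in Lemma 2.1(c), and $W=h(s)-O((1-s)^2)$ near $1$.

**Proof of Theorem 2.** Sizes up to $\eta_0n$ are excluded by Lemma 2.1(c). Call a member of a stopping set *removable* if each of its checks receives at least two edges from the other members. A smallest nonempty stopping set has no removable member.

In the tree process a variable is removable with probability bounded away from zero, for $s\in[\eta_0,(1+s_0)/2]$. By Lemma 2.1(a), the expected number of stopping sets of size $ns$ without a removable member is

$$\mathbb ES\cdot\mathbb P^*(\text{no removable member})=O\big(e^{n(W(s)-c)}\big),$$

with $c>0$ uniform in this range. Choose $\eta<(1-s_0)/2$ such that $W<c/2$ on $(0,s_0+\eta]$, and sum over the sizes. □

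We now define the objects in Theorem 3. A *channel* $\mu$ is an observation $Y$ of a bit $X\sim\pi$. We identify it with the law of $\mathbb P(X=1\mid Y)$, a probability measure on $[0,1]$ with mean $s$. The *trivial* channel reveals nothing, and the *perfect* channel $\mu_{\rm p}$ reveals $X$. We write $\mu\preceq\mu'$ if $\mu$ is a degraded version of $\mu'$. By Blackwell's theorem this is the convex order. Different observations are conditionally independent given the bits.

Let $\mathbf X\sim Q$, and let $\mathbf Y$ observe each coordinate through $\mu$. Let $\mathsf C\mu$ be the channel from $X_1$ to $(Y_2,\dots,Y_r)$. Let $T\mu$ consist of $l-1$ observations of one bit through $\mathsf C\mu$. A *fixed point* is a solution of $T\mu=\mu$, and

$$B(\mu)=\frac lrH(\mathbf X\mid\mathbf Y)-(l-1)H(X_1\mid\mathbf Y).$$

The maps $\mathsf C$, $T$ and $B$ are weakly continuous, and $\mathsf C$ and $T$ preserve $\preceq$. For $0\le\epsilon<1$ put $T_\epsilon\mu=\epsilon\mu_{\rm p}+(1-\epsilon)T\mu$ and

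$$\Psi_\epsilon(\mu,\hat\mu)=\frac lrH(\mathbf X\mid\mathbf Y)+(1-\epsilon)H(X\mid\hat Y_1,\dots,\hat Y_l)-lH(X\mid Y,\hat Y),$$

where hats denote observations through $\hat\mu$. If $T_\epsilon\mu=\mu$, then $\Psi_\epsilon(\mu,\mathsf C\mu)=B(\mu)$.

**Lemma 4.1** [Potential] If $\mu\preceq T_\epsilon\mu$, then $T_\epsilon^j\mu$ increases to a fixed point $\mu_\epsilon$ of $T_\epsilon$, and $B(\mu_\epsilon)\ge\Psi_\epsilon(\mu,\mathsf C\mu)$.

*Proof.* Convergence follows from monotonicity and continuity. Upgrading an observation $Y$ to $Y'$, in the presence of another observation $Y''$, lowers the entropy of $X$ by $I(X;Y'\mid Y,Y'')$. This gain can only decrease when $Y''$ is upgraded.

Put $\mu'=T_\epsilon\mu$. Pass from $(\mu,\mathsf C\mu)$ to $(\mu',\mathsf C\mu)$ by upgrading the $r$ coordinates of $\mathbf Y$ one at a time. The other coordinates always form a channel at least as good as $\mathsf C\mu$. So each of the $r$ gains is at most the decrease of $H(X\mid Y,\hat Y)$, and $\Psi_\epsilon$ does not decrease.

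Next pass to $(\mu',\mathsf C\mu')$ by upgrading the $\hat Y_i$ one at a time. The other $l-1$ observations, together with revealing $X$ with probability $\epsilon$, are at least as good as $\mu'$. Again $\Psi_\epsilon$ does not decrease. Iterate and take the limit. □

The next two lemmas are proved in the appendix.

**Lemma 4.2** [Condensation] If $B(\mu)>W(s)$ at some fixed point, then there are sets of graphs $\mathcal E_n$ such that $\mathbb P(\mathcal E_n)$ and $\mathbb P^*(\mathcal E_n^c)$ are both $e^{-\Omega(n)}$.

**Lemma 4.3** [Overlap Concentration] If $B(\mu)<W(s)$ at every nontrivial fixed point, then condition (ii) of Lemma 2.2 holds.

**Proof of Theorem 3.** Part (a) follows from Lemmas 4.3 and 2.2. For (b), Lemma 4.2 gives $\mathbb E[S1_{\mathcal E_n^c}]\le e^{-\Omega(n)}\mathbb ES$, and we apply Markov's inequality.

For (c), suppose first that $\kappa\ge1$ at $l^*$. This persists for larger $l$, and Lemma 2.2 applies. Otherwise there is a nontrivial fixed point $\mu$ with $B(\mu)\ge W$ at $l^*$. Keep $\mu$ and $\hat\mu=\mathsf C\mu$ fixed and vary $l$. Then

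$$\frac{\Psi_0(\mu,\hat\mu)-W}l=\text{const}-\frac1lI(X;\hat Y_1,\dots,\hat Y_l).$$

The increments of the mutual information are nonincreasing. The second is strictly smaller than the first, because $\hat\mu$ is nontrivial. So the left side increases strictly in $l$, and it is positive for $l>l^*$. For such $l$ we also have $\mu\preceq T\mu$. Lemma 4.1 produces a fixed point with $B>W$, and (b) applies. □

There is also a sufficient condition in closed form. Let $\chi$ be the chi-square divergence of $Q$ from $\pi^{\otimes r}$, so that

$$1+\chi=\frac{p\big(x_s^2(1-s)/s\big)}{p(x_s)^2(1-s)^r}.$$

**Lemma 4.4** [Explicit Range] The conclusion of Theorem 3(a) holds if $l\chi<2rs(1-s)$. For fixed $\eta>0$ and large $r$, this covers all $l\le r$ and all $s\ge(1+\eta)(\ln r)/r$.

*Proof.* Put $\phi(x)=(x-s)/\sqrt{s(1-s)}$ and $\alpha=s^2+\varrho s(1-s)$. Then $\pi_\alpha$ has density $1+\varrho\phi(x)\phi(x')$ with respect to $\pi\otimes\pi$. Its mutual information $I$ satisfies $d^2I/d\alpha^2=\sum1/\pi_\alpha\ge4/(s(1-s))$, so $I\ge2s(1-s)\varrho^2$.

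Use the product of these densities as a test function in the variational formula for relative entropy:

$$2H(Q)-H(Q')=D(Q'\|Q\otimes Q)\ge rI-\ln\sum_{A\subseteq[r]}\varrho^{|A|}\Big(\mathbb E_Q\prod_{i\in A}\phi(X_i)\Big)^2\ge rI-\chi\varrho^2 .$$

The last step uses Parseval's identity and the vanishing of the terms with $|A|=1$. Hence $\Phi-2W\le-(2s(1-s)-l\chi/r)\varrho^2$. This gives condition (i) of Lemma 2.2, and also $\kappa<1$ by (3).

For the second claim put $y=x_s/(1+x_s)$ and $e_0=ry(1-y)^{r-1}\le1/2$. Then $s-y=e_0(s-1/r)$ and

$$1+\chi\le(1-e_0)^{-2}\Big(1+\frac{(s-y)^2}{s(1-s)}\Big)^r .$$

Uniformly in the stated range, we get in turn $y\ge s/2$, $e_0\to0$, $y\sim s$, $r(1-y)^{r-2}\to0$ and $1-y\sim1-s$. Since $r^2s^2(1-y)^{r-2}$ is bounded, it follows that $\chi=o(s(1-s))$. □

## 5 Discussion

The constant in (1) is $\delta=(1-\kappa)^{-1/2}-1$, and all of this variance comes from short cycles. For the $(3,6)$ ensemble at $\omega=0.0227334$, formula (5) gives $\theta\approx0.1853$. Then $1-\delta/0.95^2\approx0.7406$, in agreement with Table 1 of [1].

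The ratio $N/\mathbb EN$ tends to one only at $\omega=1/2$. The condition $M_n\to\infty$ in Theorem 1 cannot be dropped: if $\mathbb EN$ tends to a positive constant along a subsequence, the ratio is confined to a lattice, whereas $\Lambda$ has no atoms.

At a fixed positive rate, the range in Lemma 4.4 is asymptotically best possible. Indeed $W(s)\le h(s)+\frac lr\ln(1-rs(1-s)^{r-1})$, which is negative at $s=(1-\eta)(\ln r)/r$ for large $r$.

Some questions remain. For stopping sets we do not decide the case in which $\kappa<1$ and the best nontrivial fixed point has $B=W$ exactly, which can occur only at $l=l^*$. We do not prove that the sizes satisfying Theorem 3(a) form an interval, and we do not compute the typical stopping distance. For codewords with odd $r$, Theorem 1 omits weights within $o(n)$ of $n\bar\omega$.

## 6 Appendix

Order the edges at each node cyclically. For an edge coloring $\xi$ of $G$ with a fixed finite set of colors, put

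$$F(\xi)=H(\xi_{\partial v})+\frac lrH(\xi_{\partial a})-lH(\xi_e).$$

Here $e=va$ is a uniform edge, and $\xi_{\partial v},\xi_{\partial a}$ list the colors at its variable and check ends, starting from $e$. These three laws form the *type* of $\xi$. Color the sockets on each side, and multiply by the probability that the matching respects the colors. This gives

$$\mathbb E\,\#\{\text{colorings of a given type}\}\le e^{nF+O(\ln n)}.\tag{10}$$

There are polynomially many types. The same formula defines $F$ for invariant random colorings of the tree.

### Proof of Lemma 4.2

We build from the planted stopping set, by a local rule, a coloring with $F<0$. By (10), a typical graph has no such coloring.

Choose $\epsilon>0$ with $B(\mu)>W+h(\epsilon)+\epsilon\ln2$. Lemma 4.1 gives $\mu_\epsilon$ with $B(\mu_\epsilon)>W+h(\epsilon)$. In the tree process $\sigma$, mark each variable independently with probability $\epsilon$. Let $\bar\sigma$ color each edge with the bit and the mark of its variable. Then $F(\bar\sigma)=W+h(\epsilon)$.

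*Step 1: messages that are functions of $\bar\sigma$.*

The *branch* of an edge $e$ is the subtree behind its variable end. Let $Y^j(\nu)$ be the posterior probability of $\sigma_e=1$, given the marked bits in generations $0,\dots,j-1$ of the branch and observations of generation $j$ through $\nu$. Its law is $T_\epsilon^j\nu$.

Suppose $\mu\preceq\nu\preceq\nu'\preceq\mu_\epsilon$, and couple the observations by degradation. Orthogonality of martingale increments gives

$$\mathbb E\big(Y^j(\nu')-Y^j(\nu)\big)^2\le\Delta_j:=\int y^2\,d\mu_\epsilon-\int y^2\,dT_\epsilon^j\mu,\qquad\Delta_j\to0.\tag{11}$$

Take $\nu=\mu$ and $\nu'=T_\epsilon\mu=\epsilon\mu_{\rm p}+(1-\epsilon)\mu$. This replaces the observations in a random set $K$ of density $\epsilon$ by the true bits. Given $\bar\sigma$ and $K$, the variable $Y^j(\nu')$ does not depend on the $\mu$-observations in $K$. So the variance of $Y^j(\mu)$, given everything except those observations, has mean at most $\Delta_j$.

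Given $\bar\sigma$, the observations are independent. Each nonconstant term in the Hoeffding decomposition of $Y^j(\mu)$ meets $K$ with probability at least $\epsilon$. With $f_j=\mathbb E[Y^j(\mu)\mid\bar\sigma]$, it follows that

$$\|Y^j(\mu)-f_j\|_2^2\le\Delta_j/\epsilon .$$

For $i>j$, the variable $Y^i(\mu)$ is a realization of $Y^j(T_\epsilon^{i-j}\mu)$. Hence (11) gives $\|f_i-f_j\|_2\le\sqrt{\Delta_i/\epsilon}+\sqrt{\Delta_j}+\sqrt{\Delta_j/\epsilon}$.

So $f_j$ converges to a function $Y_e$ of $\bar\sigma$ on the branch, and $Y_e$ is the posterior of an observation of $\sigma_e$ through $\mu_\epsilon$. The messages $Y_e$ satisfy the belief propagation recursion with the marked bits revealed. We may pass to the limit in this recursion because the true bits have positive posterior probability, so its denominator is almost surely positive.

*Step 2: conditioning on the messages.*

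Let $\mathcal Y$ be the $\sigma$-field generated by all messages, marks and marked bits. Consider a finite ball whose boundary edges have their variable ends outside. Condition on the boundary messages and on the marks and marked bits inside. This multiplies the law of $\sigma$ in the ball by one-site factors, so the conditional law is Markov.

By the recursion, these conditional laws are consistent as the ball grows, and the conditioning increases to $\mathcal Y$. Thus $\sigma$ is Markov given $\mathcal Y$, and the posterior at a check is the one given by its $r$ incoming messages. Writing $F(\cdot\mid\mathcal Y)$ for $F$ with conditional entropies, we get $F(\bar\sigma\mid\mathcal Y)=B(\mu_\epsilon)$.

*Step 3: finitely many colors generate $\mathcal Y$.*

Put $c_\nu(x)=\int(y-x)^+d\nu(y)$. The perfect channel is not a fixed point, so $\mu\ne\mu_{\rm p}$. The concave function $c_{\mu_{\rm p}}-c_\mu$ is therefore at least $\gamma\min(x,1-x)$ for some $\gamma>0$. As $\mu_\epsilon\succeq T_\epsilon\mu$, we get $c_{\mu_\epsilon}-c_\mu\ge\epsilon\gamma\min(x,1-x)$.

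Partition $[0,1]$ into finitely many cells, each a point or an interval of $\mu_\epsilon$-mass at most $\epsilon\gamma$. Let $\nu$ be the channel that reports only the cell of $Y_e$. Then $c_{\mu_\epsilon}-c_\nu\le\epsilon\gamma\min(x,1-x)$, so $\mu\preceq\nu\preceq\mu_\epsilon$.

Let $\psi_e$ record the cell of $Y_e$, the mark of its variable, and the bit if marked. By (11) with $\nu'=\mu_\epsilon$, each $Y_e$ is a limit of functions of $\psi$. Hence $\psi$ generates $\mathcal Y$.

*Step 4: a coloring with $F<0$.*

Suppose we append to each edge color a function of the colors around its variable end, and this raises the edge entropy by $\Delta$. The entropy at a variable is unchanged, and that at a check rises by at most $r\Delta$. So $F$ does not increase. The same holds with the two sides exchanged.

Let $\xi^{(j)}$ result from $j$ alternating steps, each appending the full list of colors around one end. It records $\xi$ on a ball of radius $j$. For all $i$ and $j$,

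$$F(\bar\sigma^{(j)},\psi^{(i)})\le F(\bar\sigma^{(j)},\psi)\le F(\bar\sigma)+l\,H\big(\psi_e\mid\bar\sigma_e^{(j)}\big).$$

The last entropy tends to zero as $j\to\infty$, by Step 1. By Step 3 and martingale convergence,

$$F(\bar\sigma^{(j)},\psi^{(i)})-F(\psi^{(i)})\to F(\bar\sigma^{(j)}\mid\mathcal Y)\qquad(i\to\infty).$$

For a Markov field each refinement step leaves $F$ unchanged. Indeed, the pieces appended around a node lie in different subtrees, so they are independent given the ball already recorded. By Step 2 the last limit is therefore $B(\mu_\epsilon)$. Altogether,

$$\lim_iF(\psi^{(i)})\le W+h(\epsilon)-B(\mu_\epsilon)<0 .$$

Fix $i$ with $F(\psi^{(i)})<0$. Approximate $\psi_e$ by a function of $\bar\sigma$ on a finite ball, so closely that the resulting coloring still has $F<-2c$ for some $c>0$. Let $\mathcal E_n$ be the set of graphs that have a coloring, with these colors, satisfying $F<-c$. By (10), $\mathbb P(\mathcal E_n)\le e^{-cn+O(\ln n)}$. Applying the local rule to the planted stopping set with random marks, Lemma 2.1(a) gives $\mathbb P^*(\mathcal E_n^c)=e^{-\Omega(n)}$. □

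### Proof of Lemma 4.3

We work under $\mathbb P^*$ and let $\sigma$ record the bits at all sockets. By Jensen's inequality,

$$H(\sigma\mid G)=\mathbb E^*\ln Z\ge\ln\mathbb EZ=nW-o(n).\tag{12}$$

*Step 1: pinning.*

Delete each edge independently with probability $\ln^{-2}n$, obtaining $G^-$. Call the sockets of deleted edges *free*. Let $\mathcal O$ consist of $G^-$ and the words at $J$ independent uniform nodes. Given $\mathcal O$, the pair $(G,\sigma)$ is uniform among the consistent pairs.

The entropy $H_J$ of the word at a further uniform node, given $\mathcal O$, is bounded and nonincreasing in $J$. Choose $J\in[n/\ln n,2n/\ln n]$ with $H_J-H_{J+\lfloor\sqrt n\rfloor}=O(n^{-1/3})$. By the chain rule and Pinsker's inequality, the joint posterior at any fixed number of uniform nodes is, on average, within $O(n^{-1/6})$ of the product of its marginals. The error is still $o(1)$ if the nodes are drawn from $\mathcal O$-measurable laws of polylogarithmic density, as they are below.

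*Step 2: the posteriors form a fixed point.*

Let $\mu_n$ and $\hat\mu_n$ be the empirical laws of the posterior probabilities of a one, at free variable sockets and free check sockets respectively. Their means tend to $s$. Every subsequence has a further subsequence along which they converge in law to a random pair $(\mu,\hat\mu)$, and it suffices to work along it.

Choose a uniform check $a$ among the unrevealed checks whose sockets are all free. These checks have equal posteriors by symmetry, and their words have empirical law $Q+o(1)$. So the posterior at $a$ is $Q+o(1)$.

Restore the edges at $r-1$ random sockets of $a$. Given $(\mathcal O,\sigma)$, the deleted edges form a uniform bit-preserving matching. Up to $o(1)$, the partners $t_i$ are therefore independent uniform free sockets, reweighted by the bounded factor

$$\prod_i1\{\sigma_{t_i}=\sigma_{a,i}\}/\pi(\sigma_{t_i}).$$

Apply Bayes' rule and Step 1 to $a$, the partners, and one further free socket. We find that the new posterior at the remaining socket of $a$ has conditional law $\mathsf C\mu_n+o(1)$ given $\mathcal O$. We also find that the posterior at the further socket changes by $o(1)$ in mean. Hence $(\mu_n,\hat\mu_n)$ changes by $o(1)$.

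On the other hand, the new observation together with the remaining socket is within $o(1)$, in total variation, of $\mathcal O$ together with a uniform free check socket. Indeed the numbers of candidates are concentrated, so both are close to the following experiment: choose a check socket uniformly, and condition it to be the only free socket of an unrevealed check.

Comparing the two descriptions, conditionally on the limiting pair, gives $\hat\mu=\mathsf C\mu$ almost surely. The same argument at a variable shows that $\mu$ consists of $l-1$ observations through $\hat\mu$. Thus $T\mu=\mu$ almost surely.

Restoring all $r$ edges of $a$ instead produces a uniform check. So, for a uniform check $a$ and a uniform variable $v$,

$$H(\sigma_a\mid\mathcal O)\to\mathbb E\,H(\mathbf X\mid\mathbf Y),\qquad H(\sigma_v\mid\mathcal O)\to\mathbb E\,H(X_1\mid\mathbf Y),\tag{13}$$

where the expectations are over $\mu$. Here and below, the chosen nodes are part of the conditioning.

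*Step 3: the fixed point is trivial.*

Draw $m$ independent copies of $\sigma$ from the posterior given $\mathcal O$. They color the sockets with $\{0,1\}^m$, consistently across all but $o(n)$ edges of $G$. Correcting those edges changes $F$ by $o(1)$ and counts by a factor $e^{o(n)}$.

We have $d\mathbb P^*/d\mathbb P\le e^{C_0n}$ for a constant $C_0$. By (10) and Markov's inequality, with high $\mathbb P^*$-probability no type has more than $e^{n(F+C_0+1)}$ colorings. The copies are independent of $G$ given $\mathcal O$, so

$$m\,H(\sigma\mid\mathcal O)\le n\big(\mathbb EF+C_0+1+o(1)\big).$$

By Step 1, the empirical law of the colors at checks is within $o(1)$ of the average, over checks, of the $m$-fold product of the posterior. The same holds at variables and edges. The entropy of a mixture of $m$-fold product laws is $m$ times the mean entropy plus $O(\ln m)$, because the empirical law of the $m$ samples is a sufficient statistic.

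By (13), therefore, $\mathbb EF=m\,\mathbb EB(\mu)+O(\ln m)+o(1)$. Also $H(\sigma\mid G)\le H(\sigma\mid\mathcal O)+O(J)$. Letting $n\to\infty$ and then $m\to\infty$, we obtain $\mathbb EB(\mu)\ge W$ from (12). By hypothesis $\mu$ is then almost surely trivial, and $H(\sigma_v\mid\mathcal O)\to h(s)$.

*Step 4: return to $G$.*

Let $J'=2\lfloor n\ln^{-3/2}n\rfloor$, and let $v_1,\dots,v_{J'}$ be independent uniform variables. With high probability $\mathcal O$ reveals at least $J'$ independent uniform variables. Step 3 and the chain rule give

$$H(\sigma_{v_1},\dots,\sigma_{v_{J'}}\mid G^-)\ge J'(h(s)-o(1)).$$

Given $G^-$ and the bits at free sockets, $G$ is independent of $\sigma$. Hence $I(\sigma;G\mid G^-)=O(n\ln^{-2}n)=o(J')$, and the same lower bound holds given $G$. Subadditivity over pairs gives $H(\sigma_{v_1},\sigma_{v_2}\mid G)\ge2h(s)-o(1)$. So the posterior of this pair tends to $\pi\otimes\pi$ in probability.

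The relative overlap of two independent solutions therefore has mean $\mathbb E^*\big[\mathbb P^*(\sigma_{v_1}=1\mid G)^2\big]\to s^2$ and second moment $\mathbb E^*\big[\mathbb P^*(\sigma_{v_1}=\sigma_{v_2}=1\mid G)^2\big]\to s^4$. Chebyshev's inequality completes the proof. □
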